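\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Simp}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newenvironment{prf}{\par\noindent\textit{\textbf{Proof.}} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Razumikhin and Krasovskii theorems for impulsive systems and their interconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dashkovskiy, Kosmykov, Mironchenko and Naujok on uniform input-to-state stability (ISS) of impulsive time-delay systems under an average dwell-time condition. It rests on one observation: a Lyapunov function, multiplied by an integrating factor and truncated from below, does not increase along flows or at jumps. This gives the Lyapunov-Krasovskii theorem at once, and the Lyapunov-Razumikhin theorem, with a nonlinear delay gain and an explicit decay estimate, after a short induction. The three small-gain theorems for networks follow from one further computation. The original statements for single systems omit a bound on jumps that their proofs use. We include this bound and show by examples that it cannot be dropped.
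\end{abstract}

\end{frontmatter}

\section{Introduction}

The state of an impulsive system follows a differential equation and is reset at prescribed times. Either mechanism may be unstable, so input-to-state stability (ISS) \cite{Son89} depends on how often the resets occur. Hespanha, Liberzon and Teel \cite{HLT08} expressed this by an average dwell-time condition on the two rates of an exponential Lyapunov function. In the presence of delays the corresponding tools are Razumikhin functions \cite{Tee98,ChZ09} and Krasovskii functionals \cite{PeJ06}.

Dashkovskiy, Kosmykov, Mironchenko and Naujok \cite{DKMN12} combined the average dwell-time condition with both tools. Their central result is a Razumikhin theorem, \cite[Theorem~3.13]{DKMN12}. It is accompanied by a Krasovskii theorem (Theorem~3.7 there) and by three small-gain theorems for networks (Theorems~4.2, 4.4 and~4.5 there).

The original proof divides the time axis into intervals on which the Lyapunov function is alternately above and below a threshold, and distinguishes cases at their endpoints. One auxiliary lemma compares two ways of counting impulses. A second one assembles ISS from global stability and uniform attractivity. Later proofs for systems without delays also follow the crossings of the threshold, either by the same division \cite{DaM13} or by first and last crossing times \cite{MaH20}.

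In this paper we replace these arguments by the monotonicity of one scalar function (Lemma~\ref{lem:key}). No crossing times appear, the signs of the rates play no role, and neither auxiliary lemma is needed. A single inequality then gives both boundedness and decay.

The closest earlier estimate we know is the comparison lemma of Zhou and Egorov \cite[Lemma~4]{ZhE16}, see also \cite[Lemma~2]{ZhL16}, of which Lemma~\ref{lem:key} is an impulsive counterpart. Those papers have no impulses, and \cite[Theorem~1]{ZhL16} requires a linear margin in the small-gain condition, which we do not assume. Related criteria with impulses are given in \cite{PDZ18,PHC23}. Time-dependent weights are a standard way to absorb a dwell-time condition \cite{LNT14,BaA22}. Our induction is an explicit form of Teel's small-gain iteration \cite{Tee98}, which is also used in \cite{DKMN12}; its linear version is the contraction lemma of Mazenc and Malisoff \cite{MaM15}. For networks we use the weighted maximum of \cite{DRW10,DKMN12}. Our contribution is the proof by truncation and the resulting short derivation of all five theorems.

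One correction is necessary. The definitions for single systems in \cite{DKMN12} do not restrict a jump that starts below the threshold, although the proofs bound such jumps. Read literally, Theorems~3.7 and~3.13 there are false. We prove them with the bound that their proofs use (Remark~\ref{rem:jump}). For systems without delays, a condition of this kind appears in \cite{MaH20}, and the need for it is pointed out in \cite[Remark~1]{BaA22}. The hypotheses of the network theorems already contain such a bound.

Section~2 fixes the notation. Section~3 treats single systems and Section~4 treats networks. Section~5 contains examples that test the hypotheses, and Section~6 concludes.

\section{Preliminaries}

We write $\R_+=[0,\infty)$, $|\cdot|$ for the Euclidean norm and $\|x\|_I=\sup_{t\in I}|x(t)|$. Inequalities between vectors are componentwise. For a maximal delay $\theta\ge0$, let $PC$ be the space of piecewise continuous functions $\phi:[-\theta,0]\to\R^N$ with the supremum norm $\|\phi\|$. The segment of $x$ at time $t$ is $x^t(\tau)=x(t+\tau)$, $\tau\in[-\theta,0]$. A superscript minus denotes a left limit in time, taken pointwise for segments.

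The class $\K$ consists of the continuous, strictly increasing functions $\R_+\to\R_+$ that vanish at zero, and $\K_\infty$ of its unbounded members. A continuous function $\beta$ is of class $\KL$ if $\beta(\cdot,t)\in\K$ for every $t$ and $\beta(r,\cdot)$ decreases to zero for every $r>0$.

Let $\D^+F(r)=\limsup_{h\searrow0}(F(r+h)-F(r))/h$. We use two elementary facts about right-continuous real functions with left limits.
\begin{itemize}
\item[(D1)] If $\D^+F\le0$ on $[s,t)$ and $F\le F^-$ on $(s,t]$, then $F(t)\le F(s)$.
\item[(D2)] If $F=\max\{F_1,\dots,F_n\}$, then $\D^+F(r)$ is the maximum of $\D^+F_i(r)$ over the \emph{active} indices, that is, those with $F_i(r)=F(r)$.
\end{itemize}
For (D1), fix $\eps>0$ and consider the points $r\in[s,t]$ with $F(r)\le F(s)+\eps(r-s)$. Their supremum is such a point because $F\le F^-$, and it equals $t$ because $\D^+F\le0$. Now let $\eps\to0$. Fact (D2) holds because an inactive function stays below $F$ immediately to the right of $r$.

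\section{Single impulsive systems}

Let $t_0<t_1<t_2<\dots$ be a finite or infinite sequence without finite accumulation points. The impulse times are the $t_k$ with $k\ge1$, and $N(t,s)$ is their number in $(s,t]$. As in \cite{DKMN12}, we study the system
\begin{equation}\label{sysR}
\dot x(t)=f(x^t,u(t)),\ \ t\ne t_k,\qquad x(t_k)=g\big((x^{t_k})^-,u^-(t_k)\big),
\end{equation}
in which an impulse resets the current value, and the system
\begin{equation}\label{sysK}
\dot x(t)=f(x^t,u(t)),\ \ t\ne t_k,\qquad x^{t_k}=g\big((x^{t_k})^-,u^-(t_k)\big),
\end{equation}
in which it resets the whole segment. For $\theta=0$ both are the usual system without delays.

We keep the standing assumptions of \cite{DKMN12}. The map $f$ is locally Lipschitz, and all signals are right-continuous with left limits. For each initial segment $x^{t_0}=\xi$ and each input there is a unique maximal solution, absolutely continuous between impulses, which can cease to exist in finite time only by becoming unbounded. The symbol $\D^+V$ denotes the upper right derivative of $V$ along a solution, at a moment when its segment is $\phi$ and the input has the value $u$.

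\begin{definition}
A system is \emph{uniformly ISS} over a class $\Simp$ of impulse sequences if there are $\beta\in\KL$ and $\gamma\in\K_\infty$ such that, for every sequence in $\Simp$, every $\xi$ and every $u$, the solution exists for all $t\ge t_0$ and
\[
|x(t)|\le\max\{\beta(\|\xi\|,t-t_0),\ \gamma(\|u\|_{[t_0,t]})\}.
\]
\end{definition}

Given rates $c,d\in\R$ and constants $\mu\ge0$, $\lambda>0$, let $\Simp[\mu,\lambda]$ be the class of sequences that satisfy the average dwell-time condition
\begin{equation}\label{adt}
-dN(t,s)-c(t-s)\le\mu-\lambda(t-s)\qquad\text{for all }t\ge s\ge t_0 .
\end{equation}
This condition is used only in the following lemma.

\begin{lemma}\label{lem:key}
Assume \eqref{adt}. Let $t_0\le s\le t$ and $L\ge0$, and let $v:[s,t]\to\R_+$ be right-continuous with left limits. Suppose that
\begin{itemize}
\item[(a)] $\D^+v\le-cv$ at every point of $[s,t)$ where $v\ge L$;
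\item[(b)] $v\le\max\{e^{-d}v^-,\,e^{-d}L,\,L\}$ at the impulse times in $(s,t]$, and $v\le v^-$ at all other points of $(s,t]$.
\end{itemize}
Then $v(t)\le\max\{e^{\mu-\lambda(t-s)}v(s),\ e^{\mu}L\}$.
\end{lemma}

\begin{prf}
For $r\in[s,t]$ put
\[
E(r)=e^{-dN(t,r)-c(t-r)},\qquad F(r)=\max\{E(r)v(r),\ e^{\mu}L\}.
\]
The right derivative of $E$ is $cE$. At impulse times $E^-=e^{-d}E$, and elsewhere $E$ is continuous. By \eqref{adt}, $E(r)\le e^{\mu-\lambda(t-r)}\le e^\mu$.

Where $Ev\ge e^\mu L$ we have $v\ge L$, and so $\D^+(Ev)=E\,(cv+\D^+v)\le0$. Hence $\D^+F\le0$ by (D2). Multiplying (b) by $E$ gives
\[
Ev\le\max\{E^-v^-,\ E^-L,\ EL\}\le F^-\qquad\text{on }(s,t],
\]
so $F\le F^-$. As $E(t)=1$, (D1) yields $v(t)\le F(t)\le F(s)$, and the claim follows from the bound on $E(s)$.
\end{prf}

Both kinds of Lyapunov function are described by a current value $W$, a threshold $H$, and the conditions
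\begin{gather}
W\ge H\ \Rightarrow\ \D^+V\le-cW,\label{flow}\\
V(g(\phi,u))\le\max\{e^{-d}W,\ e^{-d}H,\ H\},\label{jump}
\end{gather}
for all $\phi$ and $u$. The gains that enter $H$ belong to $\K\cup\{0\}$. An input gain can always be enlarged to a $\K_\infty$ function.

\begin{remark}\label{rem:jump}
In \cite{DKMN12} the jump condition reads $W\ge H\Rightarrow V(g(\phi,u))\le e^{-d}W$. The proofs there also use that a jump from below the threshold either ends below it or ends at a value of at most $e^{-d}$ times the threshold. Together these properties imply \eqref{jump}. Section~\ref{sec:ex1} shows that the implication alone is not sufficient. The restriction $d\ne0$ of \cite{DKMN12} is not needed below.
\end{remark}

\subsection{The Lyapunov-Krasovskii methodology}

A functional $V:PC\to\R_+$ is called \emph{regular} if, along every solution of \eqref{sysK}, the function $v(t)=V(x^t)$ is right-continuous with left limits, $v\le v^-$ outside the impulse times, and $V((x^{t_k})^-)\le v^-(t_k)$. This is what \cite{DKMN12} uses implicitly when it integrates the differential inequality from one impulse to the next. For $\theta=0$ every continuous $V$ is regular.

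\begin{definition}\label{def:LK}
A regular functional $V$ is an \emph{exponential ISS-Lyapunov-Krasovskii functional} for \eqref{sysK}, with rates $c,d$ and gain $\gamma_u$, if
\begin{equation}\label{sandwich}
\psi_1(|\phi(0)|)\le V(\phi)\le\psi_2(\|\phi\|)
\end{equation}
for some $\psi_1,\psi_2\in\K_\infty$, and \eqref{flow}, \eqref{jump} hold with $W=V(\phi)$ and $H=\gamma_u(|u|)$.
\end{definition}

The upper bound in \cite{DKMN12} uses a norm dominated by a multiple of $\|\phi\|$, so it implies the one in \eqref{sandwich}.

\begin{theorem}[Krasovskii theorem]\label{thm:K}
If $V$ is as in Definition~\ref{def:LK}, then \eqref{sysK} is uniformly ISS over $\Simp[\mu,\lambda]$, and
\[
V(x^t)\le\max\{e^{\mu-\lambda(t-t_0)}V(\xi),\ e^\mu\gamma_u(\|u\|_{[t_0,t]})\}.
\]
\end{theorem}

\begin{prf}
The estimate is Lemma~\ref{lem:key} with $s=t_0$, $v(r)=V(x^r)$ and $L=\gamma_u(\|u\|_{[t_0,t]})$. By \eqref{sandwich} it excludes finite escape, and it gives ISS with $\beta(r,\tau)=\psi_1^{-1}(e^{\mu-\lambda\tau}\psi_2(r))$ and gain $\psi_1^{-1}(e^\mu\gamma_u(\cdot))$.
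\end{prf}

\begin{remark}\label{rem:grad}
For $\theta=0$, the flow condition in \cite{DKMN12} is $\nabla V(x)\cdot f(x,u)\le-cV(x)$, for almost all $x$ with $V(x)\ge\gamma_u(|u|)$. Here $V$ is continuous, and locally Lipschitz outside the origin. Theorem~\ref{thm:K} holds in this form too. By \cite[Theorem~2.5.1 and its corollary]{Cla83}, if $V$ is Lipschitz near $x$ and $Z$ is a null set containing its points of non-differentiability, then for every vector $p$
\[
\limsup_{y\to x,\ h\searrow0}\frac{V(y+hp)-V(y)}{h}=\limsup_{y\to x,\ y\notin Z}\nabla V(y)\cdot p .
\]
Take $p=f(x(t),u(t))$, the right derivative of the solution. Since $f$ is continuous, we get $\D^+V\le-cV$ whenever $V(x(t))>\gamma_u(|u(t)|)$. Now apply Lemma~\ref{lem:key} with $L>\gamma_u(\|u\|_{[t_0,t]})$ and let $L$ decrease to this value.
\end{remark}

\subsection{The Lyapunov-Razumikhin methodology}

\begin{definition}\label{def:LR}
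A continuous $V:\R^N\to\R_+$ is an \emph{exponential ISS-Lyapunov-Razumikhin function} for \eqref{sysR}, with rates $c,d$ and gains $\gamma_x,\gamma_u$, if $\psi_1(|x|)\le V(x)\le\psi_2(|x|)$ for some $\psi_1,\psi_2\in\K_\infty$, and \eqref{flow}, \eqref{jump} hold with
\[
W=V(\phi(0)),\qquad H=\max\{\gamma_x(\|V\circ\phi\|),\ \gamma_u(|u|)\}.
\]
\end{definition}

The delay gain $\gamma_x$ is called $\gamma_t$ in \cite{DKMN12}. We can now prove the main theorem.

\begin{theorem}[Razumikhin theorem]\label{thm:R}
Let $V$ be as in Definition~\ref{def:LR}, with $\gamma_x(r)<e^{-\mu}r$ for all $r>0$. Then \eqref{sysR} is uniformly ISS over $\Simp[\mu,\lambda]$. More precisely, put
\[
\sigma(r)=\max\{r/2,\ e^\mu\gamma_x(r)\},\qquad T=\theta+(\mu+\ln2)/\lambda,
\]
and let $\sigma^k$ be the $k$-th iterate of $\sigma$. Then for $k=0,1,\dots$ and $t\ge t_0+kT$,
\begin{equation}\label{est}
V(x(t))\le\max\big\{\sigma^k(e^\mu\|V\circ\xi\|),\ e^\mu\gamma_u(\|u\|_{[t_0,t]})\big\}.
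\end{equation}
\end{theorem}

\begin{prf}
Note that $\sigma\in\K_\infty$ and $\sigma(r)<r$ for $r>0$. Fix a time $t\ge t_0$ at which the solution exists, and write
\begin{gather*}
v=V\circ x,\qquad R=e^\mu\|V\circ\xi\|,\qquad U=e^\mu\gamma_u(\|u\|_{[t_0,t]}),\\
m(s)=\|v\|_{[s-\theta,t]}<\infty\qquad(t_0\le s\le t).
\end{gather*}
The threshold $H$ is at most $L=e^{-\mu}\max\{\sigma(m(s)),U\}$ along the solution on $[s,t]$, and also at its left limits in $(s,t]$. Lemma~\ref{lem:key} on $[s,r]$ therefore gives
\begin{equation}\label{step}
v(r)\le\max\{e^{\mu-\lambda(r-s)}v(s),\ \sigma(m(s)),\ U\},\qquad s\le r\le t .
\end{equation}
With $s=t_0$ this shows $m(t_0)\le\max\{R,\sigma(m(t_0)),U\}$, and hence
\[
m(t_0)\le\max\{R,U\}.
\]
For $r\ge s+T-\theta$, the first term in \eqref{step} is at most $m(s)/2\le\sigma(m(s))$. Hence
\[
m(s+T)\le\max\{\sigma(m(s)),U\}\qquad\text{if }s+T\le t .
\]
Since $\sigma(U)\le U$, induction gives $v(t)\le m(t_0+kT)\le\max\{\sigma^k(R),U\}$ whenever $t_0+kT\le t$. This is \eqref{est}, and it excludes finite escape.

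For $r>0$ the numbers $\sigma^k(r)$ decrease to a fixed point of $\sigma$, that is, to zero. Let $B(r,\cdot)$ interpolate linearly between the values $B(r,kT)=\sigma^{k-1}(r)$, $k\ge0$, where $\sigma^{-1}$ is the inverse of $\sigma$. Then $B\in\KL$, and $B(r,\tau)\ge\sigma^k(r)$ for $\tau\in[kT,(k+1)T]$. Thus \eqref{est} gives ISS with $\beta(r,\tau)=\psi_1^{-1}(B(e^\mu\psi_2(r),\tau))$ and gain $\psi_1^{-1}(e^\mu\gamma_u(\cdot))$. Neither depends on the impulse sequence.
\end{prf}

\section{Networks of impulsive systems}

Let $x$, $u$, $f$ and $g$ consist of $n$ blocks $x_i$, $u_i$, $f_i(\phi,u_i)$ and $g_i(\phi,u_i)$, with a common impulse sequence. Each subsystem has its own $V_i$, and we treat two cases together.
\begin{itemize}
\item \emph{Razumikhin case}, system \eqref{sysR}. The $V_i$ are continuous, proper and positive definite functions, so they have $\K_\infty$ bounds as in Definition~\ref{def:LR}. Put $W_i=V_i(\phi_i(0))$ and $\overline W_i=\|V_i\circ\phi_i\|$.
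\item \emph{Krasovskii case}, system \eqref{sysK}. The $V_i$ are regular functionals, positive definite and radially unbounded in the sense of \eqref{sandwich}. Put $W_i=\overline W_i=V_i(\phi_i)$. For $\theta=0$ this is the network without delays.
\end{itemize}
Given linear gains $\gamma_{ij}\ge0$ and input gains $\gamma_i\in\K\cup\{0\}$, let
\[
H_i=\max\Big\{\max_j\gamma_{ij}\overline W_j,\ \gamma_i(|u_i|)\Big\}.
\]
The hypotheses of \cite{DKMN12} on the subsystems are
\begin{equation}\label{sub}
W_i\ge H_i\ \Rightarrow\ \D^+V_i\le-c_iW_i,\qquad V_i(g_i(\phi,u_i))\le\max\{e^{-d_i}W_i,H_i\}.
\end{equation}

The gain operator is $\Gamma(z)_i=\max_j\gamma_{ij}z_j$. We say that $\Gamma$ satisfies the \emph{small-gain condition at level} $a>0$ if $\Gamma(z)\not\ge az$ for all $z\in\R^n_+\setminus\{0\}$. The next fact is well known, cf.\ \cite{DRW10}; we include a proof.

\begin{lemma}\label{lem:s}
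Under this condition there is a vector $s>0$ with $\Gamma(s)<as$.
\end{lemma}

\begin{prf}
Let $\mathbf 1=(1,\dots,1)^T$, $z^0=0$ and $z^{k+1}=\mathbf 1+\Gamma(z^k)/a$. The sequence is nondecreasing, so $z^k\le\mathbf 1+\Gamma(z^k)/a$. If it were unbounded, a limit point $z$ of $z^k/|z^k|$ would satisfy $az\le\Gamma(z)$, which is excluded. Hence it converges, and its limit satisfies $s=\mathbf 1+\Gamma(s)/a$.
\end{prf}

For any vector $s>0$ define
\begin{gather*}
V=\max_i\frac{V_i}{s_i},\qquad \kappa=\max_{i,j}\frac{\gamma_{ij}s_j}{s_i},\qquad \gamma_u=\max_i\frac{\gamma_i}{s_i},\\
c=\min_ic_i,\qquad d_*=\min_id_i .
\end{gather*}
The inequality $\Gamma(s)<as$ means $\kappa<a$. Continuity, regularity and local Lipschitz continuity pass from the $V_i$ to $V$. So do the $\K_\infty$ bounds, with $\psi_1(r)=\min_i\psi_{1,i}(r/\sqrt n)/s_i$ and $\psi_2=\max_i\psi_{2,i}/s_i$. Finally, put
\[
W=\max_i\frac{W_i}{s_i},\qquad \overline W=\max_i\frac{\overline W_i}{s_i},\qquad H_*=\max\{\kappa\overline W,\ \gamma_u(|u|)\}.
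\]

\begin{lemma}\label{lem:max}
Conditions \eqref{sub} imply
\[
W\ge H_*\ \Rightarrow\ \D^+V\le-cW,\qquad V(g(\phi,u))\le\max\{e^{-d_*}W,H_*\}.
\]
\end{lemma}

\begin{prf}
We have $H_i\le s_iH_*$ for every $i$. Dividing the jump inequality in \eqref{sub} by $s_i$ and maximizing over $i$ gives the second claim. If $W\ge H_*$, every active index satisfies $W_i=s_iW\ge H_i$, so $\D^+V_i/s_i\le-cW$. The first claim follows from (D2).
\end{prf}

For $\theta=0$ the lemma also holds with the gradient conditions of Remark~\ref{rem:grad}. Indeed, at almost every $x$ all of $V,V_1,\dots,V_n$ are differentiable as functions of $x$. There $\nabla V=\nabla V_i/s_i$ for each active $i$, because $V-V_i/s_i$ has a minimum at $x$. This identity takes the place of (D2).

\subsection{Lyapunov-Razumikhin functions}

\begin{theorem}\label{thm:netR}
In the Razumikhin case, assume \eqref{sub} and the small-gain condition at level $e^{-\mu}$. For any $s>0$ with $\Gamma(s)<e^{-\mu}s$, the function $V$ is an exponential ISS-Lyapunov-Razumikhin function for the network, with rates $c$, $d=d_*$ and gains $\gamma_x(r)=\kappa r$, $\gamma_u$. The network is uniformly ISS over $\Simp[\mu,\lambda]$ for every $\lambda>0$.
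\end{theorem}

\begin{prf}
Such an $s$ exists by Lemma~\ref{lem:s}. Here $W=V(\phi(0))$ and $\overline W=\|V\circ\phi\|$, so Lemma~\ref{lem:max} gives \eqref{flow} and \eqref{jump} with $H=H_*$. Since $\kappa<e^{-\mu}$, Theorem~\ref{thm:R} applies.
\end{prf}

This contains \cite[Theorem~4.4]{DKMN12}, where the level is $\min\{e^{-\mu},e^{-d-\mu}\}$. For $d>0$ our hypothesis is weaker.

\subsection{Lyapunov-Krasovskii functionals and networks without delays}

\begin{theorem}\label{thm:netK}
In the Krasovskii case, assume \eqref{sub} and the small-gain condition at level $1$. For any $s>0$ with $\Gamma(s)<s$, the functional $V$ is an exponential ISS-Lyapunov-Krasovskii functional for the network, with rates $c$, $d=\min\{d_*,-\ln\kappa\}$ and gain $\gamma_u$, where $-\ln0=\infty$. The network is uniformly ISS over $\Simp[\mu,\lambda]$ for all $\mu\ge0$ and $\lambda>0$.
\end{theorem}

\begin{prf}
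Again $s$ exists by Lemma~\ref{lem:s}. Now $\overline W=W=V(\phi)$ and $\kappa<1$, so $W\ge\gamma_u(|u|)$ implies $W\ge H_*$. Moreover,
\[
\max\{e^{-d_*}W,H_*\}=\max\{e^{-d}W,\gamma_u(|u|)\}.
\]
Lemma~\ref{lem:max} thus gives \eqref{flow} and \eqref{jump} with $H=\gamma_u(|u|)$, and Theorem~\ref{thm:K} applies.
\end{prf}

This contains \cite[Theorem~4.5]{DKMN12}. With $\theta=0$ and Remark~\ref{rem:grad}, it contains \cite[Theorem~4.2]{DKMN12}.

\begin{remark}
In both theorems we obtained $V(g(\phi,u))\le\max\{e^{-d}W,H\}$. Therefore $W\ge\max\{e^d,1\}H$ implies both $\D^+V\le-cW$ and $V(g(\phi,u))\le e^{-d}W$. This recovers the implication form with exactly the gains stated in \cite{DKMN12}.
\end{remark}

\section{Examples: the role of the hypotheses}

All systems in this section are scalar.

\subsection{Jumps from below the threshold}\label{sec:ex1}

Take $\dot x=-x$, $c=d=\lambda=1$ and $\mu=1/2$, so that every impulse sequence satisfies \eqref{adt}. For system \eqref{sysR} let
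\[
g(\phi,u)=16\max\{0,\ \tfrac12\|\phi\|-|\phi(0)|\},\qquad\theta=\ln4,\qquad t_k=t_0+k\ln8 .
\]
Choose $V(x)=|x|$ and $\gamma_x(r)=r/2<e^{-\mu}r$. The map $g$ is globally Lipschitz and vanishes when $W\ge H$, so all printed hypotheses of \cite[Theorem~3.13]{DKMN12} hold. But if $x(t_{k-1})=a>0$, then $x^-(t_k)=a/8$ and $\|(x^{t_k})^-\|=a/2$, which gives $x(t_k)=2a$. The system is unstable.

For system \eqref{sysK}, with the same flow and rates, choose $V(\phi)=|\phi(0)|$ and $\gamma_u(r)=r$. Let $g(\phi,u)\equiv0$ if $|\phi(0)|\ge|u|$, and $g(\phi,u)\equiv1$ otherwise. The printed hypotheses of \cite[Theorem~3.7]{DKMN12} hold. Yet $\xi=0$ and $u\equiv\eps$ give $x(t_1)=1$ for every $\eps>0$, so the system is not ISS.

\subsection{The small-gain condition}

The strict inequality in Theorem~\ref{thm:R} cannot be relaxed to $\gamma_x(r)\le e^{-\mu}r$. Given $\mu,\lambda>0$, put $c=\lambda+1$ and $d=-\mu$, and consider \eqref{sysR} with
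\[
\dot x=-cx,\qquad g(\phi,u)=\|\phi\|,\qquad\theta=2\mu,\qquad t_k=t_0+k\mu .
\]
Condition \eqref{adt} holds because $N(t,s)\le1+(t-s)/\mu$. The function $V(x)=|x|$ satisfies \eqref{flow} and \eqref{jump} with $\gamma_x(r)=e^{-\mu}r$. For $\xi\equiv1$ and $u\equiv0$, however, $x(t_k)=1$ for all $k$.

\section{Conclusions}

The five ISS theorems of \cite{DKMN12}, with the jump bound made explicit, all follow from the monotonicity of $\max\{Ev,e^\mu L\}$. The Krasovskii theorem is this fact itself. The Razumikhin theorem adds the recursion $m(s+T)\le\max\{\sigma(m(s)),U\}$, and the network theorems add a weighted maximum. The argument also covers $d=0$, gives an explicit decay estimate for nonlinear delay gains, and weakens the small-gain condition for networks with Razumikhin functions and stabilizing impulses.

\end{document}
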